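\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{sectsty}
\usepackage{hyperref}
\allsectionsfont{\sffamily}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{IntroTheorem}{Theorem \ref{Ore}}
\newtheorem*{Rubin}{Rubin's Block Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\DefinedAs}{\mathrel{\mathop:}=}
\newcommand{\sm}{\smallsetminus}
\newcommand{\exc}{\operatorname{exc}}

\title{A short proof of the Ore-degree Brooks' Theorem\\ for online list coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ore-degree $\theta$ of a graph is the largest degree sum of two adjacent vertices. Kierstead and Rabern proved that graphs with $\theta\ge18$ and $\omega\le\frac{\theta}{2}$ are online $\floor{\frac{\theta}{2}}$-choosable by combining a kernel argument with a lower bound on the number of edges in online list-critical graphs. We show that the kernel argument suffices once it is applied to a better independent set. The resulting proof quotes only Hall's theorem and Rubin's Block Lemma. It works for all $\theta\ge10$, the range that Kierstead and Rabern predicted. The statement is false for $\theta=9$.
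\end{abstract}

\section{Introduction}

In \cite{KR}, Kierstead and Rabern developed a kernel argument of Kostochka and Yancey \cite{KY} into a general principle: a graph that is critical for online list coloring has no independent set incident to very many edges. Their main application is a version of Brooks' Theorem for the Ore-degree. We give a short proof of that theorem in which this principle does all of the coloring. First we fix some notation.

Graphs are finite and simple. The numbers of vertices and edges of $G$ are $\card{G}$ and $\size{G}$, and its clique number is $\omega(G)$. For $A,X\subseteq V(G)$, let $e_A(X)$ count the edges with one end in $X\cap A$ and the other in $X\sm A$. For a function $w$ on $V(G)$, put $w(X)\DefinedAs\sum_{v\in X}w(v)$.

Online list coloring, due to Schauz \cite{Schauz} and Zhu \cite{Zhu}, can be described as a game. In each round Lister presents a nonempty set $S$ of uncolored vertices, and Painter colors an independent subset of $S$. The other vertices of $S$ are \emph{passed over}. The graph is \emph{online $f$-choosable} if Painter can ensure that each vertex $v$ is passed over at most $f(v)-1$ times. Such a graph is $f$-choosable, since Lister may go through the colors one at a time, presenting the uncolored vertices whose lists contain the current color.

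\begin{defn}
The \emph{Ore-degree} $\theta(G)$ is the maximum of $d(x)+d(y)$ over the edges $xy$ of $G$.
\end{defn}

Kierstead and Kostochka \cite{KK} proved that $\chi\le\floor{\frac{\theta}{2}}$ when $\theta\ge12$ and $\omega\le\frac{\theta}{2}$. Rabern \cite{R12} lowered the threshold to $\theta\ge10$. For online list coloring, Kierstead and Rabern obtained the following, and predicted that $18$ could be replaced by $10$.

\begin{thm}[Kierstead and Rabern \cite{KR}]\label{KRTheorem}
If $\theta(G)\ge18$ and $\omega(G)\le\frac{\theta(G)}{2}$, then $G$ is online $\floor{\frac{\theta(G)}{2}}$-choosable.
\end{thm}

Our proof covers the predicted range.

\begin{IntroTheorem}
If $\theta(G)\ge10$ and $\omega(G)\le\frac{\theta(G)}{2}$, then $G$ is online $\floor{\frac{\theta(G)}{2}}$-choosable.
\end{IntroTheorem}

The threshold is sharp. Take disjoint copies of $K_5-xy$ and $K_4$, join $x$ to two vertices of the $K_4$, and join $y$ to the other two. This graph, known as $O_5$, has $\theta=9$, $\omega=4$ and $\chi=5$. For ordinary coloring it is the only critical exception with $\theta\ge8$ \cite{KRS}. We do not address the list version of that statement.

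To compare the two proofs, put $k\DefinedAs\floor{\frac{\theta}{2}}$. In a minimal counterexample each vertex is \emph{low} (degree $k$) or \emph{high} (degree $k+1$), and the high vertices are independent. The independent set used in \cite{KR} consists of all the high vertices and some low vertices with no high neighbor. It can miss too many edges when the low vertices induce many components, such as copies of $K_k$. To exclude this, \cite{KR} invokes an edge bound from \cite{KR2}, whose proof needs Alon--Tarsi orientations and a long analysis of reducible configurations. The later edge bounds for online list-critical graphs in \cite{CR,R18} reuse those configurations. Those in \cite{BCKX,Bradshaw} use the potential method and concern list and correspondence coloring.

We need no edge bound. Instead, we drop a high vertex from the independent set whenever this makes room for two suitable low vertices, trading $k+1$ edges for $2k$. We also need neither the online version of Brooks' Theorem nor the classification of online degree-choosable graphs \cite{HKS}, both of which enter the proof in \cite{KR}.

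Section \ref{KernelSection} reproves the kernel principle so that the argument is complete; its ideas come from \cite{KR,KY,Schauz}. Section \ref{GallaiSection} proves a lemma on Gallai forests by removing endblocks, as in Gallai \cite{Gallai}. Its closest relatives are \cite[Lemma 3.6]{KR} and \cite[Lemma 1]{R16}, which bound the number of edges using independent vertices of degree $k$. The new ingredients are the use of vertices of degree $k-1$ in that lemma, and the exchange in Section \ref{OreSection} that puts them to work.

\section{Independent sets in critical graphs}\label{KernelSection}

The first lemma is a form of the Main Lemma of \cite{KR}. The claim in its proof is the kernel argument of \cite{KY}.

\begin{lem}\label{Kernel}
Let $A$ be an independent set in a graph $G$ and let $w\colon V(G)\to\mathbb{Z}$. If $X$ is minimal among the nonempty vertex sets with $e_A(X)\ge w(X)$, then $G[X]$ is online $f$-choosable, where $f(v)\DefinedAs d_{G[X]}(v)+1-w(v)$.
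\end{lem}

\begin{proof}
Call the edges counted by $e_A(X)$ \emph{cross edges}. For nonempty $Z\subseteq X$ we have $e_A(X\sm Z)\le w(X\sm Z)$, either by minimality or because $Z=X$. So the number of cross edges meeting $Z$ is $e_A(X)-e_A(X\sm Z)\ge w(Z)$. By Hall's theorem, applied to $\max\{w(v),0\}$ copies of each $v\in X$, we can give each $v\in X$ at least $w(v)$ of its incident cross edges so that no edge is given twice. Say that $v$ \emph{owns} the edges given to it.

We claim that each $S\subseteq X$ has an independent subset $I$ such that every $v\in S\sm I$ is joined to $I$ by an edge that $v$ does not own. Use induction on $\card{S}$. If $I=S\cap A$ fails, then some $v\in S\sm A$ owns all of its edges to $S\cap A$ (there may be none). Its edges to $S\sm A$ are not cross edges, so no neighbor $u\in S$ of $v$ owns $uv$. Hence we obtain $I$ by adding $v$ to the set that induction gives for $S\sm(N(v)\cup\{v\})$.

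Painter answers each $S$ with such an $I$. Whenever $v$ is passed over, some neighbor $u\in X$ is colored such that $v$ does not own $uv$. Each $u$ is colored only once, so this happens at most $d_{G[X]}(v)-w(v)=f(v)-1$ times.
\end{proof}

\begin{cor}\label{Sparse}
Suppose $G$ is not online $k$-choosable, but all of its proper induced subgraphs are. Put $w(v)\DefinedAs d_G(v)+1-k$. Then $e_A(X)<w(X)$ for every independent set $A$ and every nonempty $X\subseteq V(G)$.
\end{cor}

\begin{proof}
Otherwise fix $A$ and a minimal nonempty $X$ with $e_A(X)\ge w(X)$. Following \cite{Schauz}, Painter combines a winning strategy on $G-X$ with the strategy on $G[X]$ from Lemma \ref{Kernel}. Given $S$, she takes the answer $I_1$ of the first strategy to $S\sm X$ and the answer $I_2$ of the second to $(S\cap X)\sm N(I_1)$, and colors $I_1\cup I_2$. (The answer to an empty set is empty.)

A vertex outside $X$ is passed over at most $k-1$ times. A vertex $v\in X$ is passed over at most $d_G(v)-d_{G[X]}(v)$ times because of a neighbor in $I_1$, and at most $d_{G[X]}(v)-w(v)$ times by the second strategy. These bounds sum to $k-1$, so $G$ is online $k$-choosable, a contradiction.
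\end{proof}

\section{Targets in Gallai forests}\label{GallaiSection}

A graph is a \emph{Gallai forest} if all of its blocks are complete graphs or odd cycles. Induced subgraphs of Gallai forests are Gallai forests. Fix $k\ge5$, and define the \emph{excess} of a graph $F$ by
\[
\exc(F)\DefinedAs2\size{F}-(k-2)\card{F}.
\]

\begin{defn}
A \emph{target} of $F$ is one of the following:
\begin{itemize}
\item a single vertex of degree $k$, which has \emph{value} $2k$;
\item a single vertex of degree $k-1$, which has value $2$;
\item a component isomorphic to $K_k$, which has value $k$.
\end{itemize}
Targets of the first kind are \emph{inner}, and the others are \emph{outer}. A family of targets is \emph{separated} if its members are disjoint and no edge joins two of them.
\end{defn}

Note that an outer target has value at most $k$, and all of its vertices have degree $k-1$.

\begin{lem}\label{Targets}
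Every Gallai forest $F$ with $\Delta(F)\le k$ and $\omega(F)\le k$ has a separated family of targets with total value at least $\exc(F)$.
\end{lem}

\begin{proof}
Use induction on $\card{F}$, the empty graph being trivial. Suppose some component $B$ is a single block. Either $B=K_k$, which is a target of value $k=\exc(B)$, or $\Delta(B)\le k-2$ and $\exc(B)\le0$. In both cases induction on $F-B$ finishes the proof.

Otherwise, let $B$ be an endblock with cutvertex $x$. Call $B$ \emph{big} if it is $K_{k-1}$ or $K_k$. Put $D\DefinedAs V(B)$ if $B$ is big, and $D\DefinedAs V(B)\sm\{x\}$ if not. Take the family that induction gives for $F'\DefinedAs F-D$. Whenever one of its targets has a neighbor in $D$, \emph{promote} it: replace it by one of its vertices that has a neighbor in $D$. That vertex has degree at least $k-1$ in $F'$ and larger degree in $F$, so these degrees are $k-1$ and $k$. Thus a promotion turns an outer target into an inner one, and gains at least $k$ in value. All other targets keep their values. We now have a separated family in $F$, and it remains to account for $\exc(F)-\exc(F')$.

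If $B$ is not big, then it is an odd cycle or a complete graph on at most $k-2$ vertices. Since $k\ge5$,
\[
\exc(F)-\exc(F')=2\size{B}-(k-2)(\card{B}-1)\le0,
\]
and we are done. If $B$ is big, then counting the edges from $x$ to $F'$ gives
\[
\exc(F)-\exc(F')=
\begin{cases}
2 & \text{if $B=K_{k-1}$ and $d_F(x)=k-1$,}\\
4 & \text{if $B=K_{k-1}$ and $d_F(x)=k$,}\\
k+2 & \text{if $B=K_k$, in which case $d_F(x)=k$.}
\end{cases}
\]
If nothing was promoted, then $x$ has no neighbor in any target, and we add $x$ to the family. Its value is $2$, $2k$ or $2k$ respectively, which is enough. If something was promoted, then we have gained at least $k$, which is enough when $B=K_{k-1}$. When $B=K_k$, we gain the last $2$ by adding a vertex of $B-x$; it has degree $k-1$ and no neighbor in $F'$.
\end{proof}

\section{The Ore-degree theorem for (online) list coloring}\label{OreSection}

We use the following classical fact, found in Erd\H{o}s, Rubin and Taylor \cite{ERT}; see \cite{HKS} for a short proof.

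\begin{Rubin}
A $2$-connected graph in which every even cycle has at least two chords is complete or an odd cycle.
\end{Rubin}

\begin{thm}\label{Ore}
If $\theta(G)\ge10$ and $\omega(G)\le\frac{\theta(G)}{2}$, then $G$ is online $\floor{\frac{\theta(G)}{2}}$-choosable.
\end{thm}

\begin{proof}
Fix $k\ge5$. It suffices to show that $G$ is online $k$-choosable whenever $\omega(G)\le k$ and $d(x)+d(y)\le2k+1$ for all edges $xy$. These conditions pass to induced subgraphs, so a smallest counterexample $G=(V,E)$ satisfies the hypothesis of Corollary \ref{Sparse}. Let $w$ be as in that corollary.

Taking $X$ to be a single vertex shows that $\delta(G)\ge k$. Hence $V$ splits into the set $L$ of vertices of degree $k$ and the set $H$ of vertices of degree $k+1$, and $H$ is independent. The function $w$ is $1$ on $L$ and $2$ on $H$. Put $F\DefinedAs G[L]$. We begin with two known facts (compare \cite[Section 6]{KR} and \cite[Section 3]{KR2}), each immediate from Corollary \ref{Sparse}.

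\medskip
\noindent\textbf{Claim 1.} \emph{$F$ is a Gallai forest.}

If not, Rubin's Block Lemma gives an even cycle $C$ in $F$ with at most one chord. One of the two color classes of $C$ is an independent set $A$ of $G$, and $e_A(V(C))\ge\card{C}=w(V(C))$, a contradiction.

\medskip
\noindent\textbf{Claim 2.} \emph{No $y\in H$ has three neighbors in one copy of $K_k$ in $F$.}

Suppose $y$ has neighbors $u_1,u_2,u_3$ in such a copy. As $\omega(G)\le k$, the copy contains a nonneighbor $a$ of $y$. Now $A\DefinedAs\{y,a\}$ and $X\DefinedAs\{y,a,u_1,u_2,u_3\}$ satisfy $e_A(X)=6=w(X)$, a contradiction.

\medskip
We finish by finding an independent set $A$ with $e_A(V)\ge w(V)$. Every edge at $H$ ends in $L$, so $2\size{F}=k\card{L}-(k+1)\card{H}$. By Claim 1 and Lemma \ref{Targets}, $F$ has a separated family of targets with total value at least
\[
\exc(F)=2\card{L}-(k+1)\card{H}.
\]
From now on, ``target'' means a member of this family. Let $m$ be the number of inner targets. An inner target has no neighbor in $H$, while each vertex of an outer target has exactly one. So, by Claim 2, an outer target of value $t$ has at least $t/2$ distinct neighbors in $H$.

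Say that a set $Y\subseteq H$ \emph{hits} an outer target if the target has a neighbor in $Y$. Choose $Y$ maximal subject to hitting at least $2\card{Y}$ outer targets; the empty set satisfies this condition. Let $s\ge2\card{Y}$ be the number of outer targets hit, and put $h\DefinedAs\card{H\sm Y}$. By maximality, each vertex of $H\sm Y$ is adjacent to at most one of the outer targets that are not hit. Hence those targets have total value at most $2h$, and so
\begin{equation}\label{ValueBound}
2\card{L}-(k+1)\card{H}\le2km+ks+2h.
\end{equation}

Let $A$ consist of $H\sm Y$, the inner targets, and one vertex with a neighbor in $Y$ from each of the $s$ targets hit. The vertices of $A\cap L$ are pairwise nonadjacent because the family is separated, and none of them has a neighbor in $H\sm Y$. So $A$ is independent, and $e_A(V)=(k+1)h+k(m+s)$. Using \eqref{ValueBound} and $s+2h\ge2\card{H}$, we get
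\begin{align*}
2e_A(V)&=(2km+ks+2h)+k(s+2h)\\
&\ge2\card{L}-(k+1)\card{H}+2k\card{H}\\
&=2\card{L}+(k-1)\card{H}.
\end{align*}
Since $k\ge5$, this is at least $2\card{L}+4\card{H}=2w(V)$, contradicting Corollary \ref{Sparse}.
\end{proof}

Theorem \ref{Ore} contains Theorem \ref{KRTheorem}. As online choosability implies choosability, it also gives the list version in the same range.

\begin{cor}
If $\theta(G)\ge10$ and $\omega(G)\le\frac{\theta(G)}{2}$, then $G$ is $\floor{\frac{\theta(G)}{2}}$-choosable.
\end{cor}

\end{document}
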